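\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Stacking Ribbons and Disks]{Detecting Codimension One Manifold
Factors by Stacking Ribbons and Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Halverson and Repov\v{s} that a
resolvable generalized manifold $X$ is a codimension one manifold factor
if it has (1) the crinkled ribbons property, (2) the twisted crinkled
ribbons property and $1$-LCC embedded points, or (3) the fuzzy ribbons
property. Two singular disks in $X\times\R$ are pushed onto systems of
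vertical walls and horizontal floors. The only intersections left are
between a wall and a floor, and each ribbons property removes these
directly.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the proof of the ribbons theorems of Halverson
and Repov\v{s} \cite{HR}. These theorems recognize \emph{codimension one
manifold factors}, the spaces whose product with $\R$ is a manifold. By
Edwards' Cell-like Approximation Theorem, a resolvable generalized
manifold $X$ of dimension at least $4$ is such a factor as soon as
$X\times\R$ has the disjoint disks property. The result to be proved is
the following.

\begin{thm}[Halverson and Repov\v{s}]\label{main}
Let $X$ be a generalized $n$-manifold, $n\geq3$, that satisfies one of
these conditions:
\begin{enumerate}
\item $X$ has the crinkled ribbons property;
\item $X$ has the twisted crinkled ribbons property, and its points are
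$1$-LCC embedded; or
\item $X$ has the fuzzy ribbons property.
\end{enumerate}
Then $X\times\R$ has the disjoint disks property. If $X$ is also
resolvable, then $X\times\R$ is a manifold.
\end{thm}

The original proof passes through an Equivalence Theorem
\cite[Theorem 7.1]{HR}. That theorem rests on the disjoint concordances
theorem of Daverman and Halverson \cite{DH}, on Halverson's decomposition
of a disk by the levels of a piecewise linear function \cite{H}, and on
two relative extension theorems. The crinkled cases also need a
reparametrization lemma. We use none of these results. Instead of slicing
a disk along its levels, we push the graph of its height function into
the $2$-skeleton of a grid in $D^2\times\R$. The grid is periodic, so two
applications of the hypothesis, repeated up the line, separate the disks.

Condition (2) calls for a comment. The abstract and introduction of
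\cite{HR} name the disjoint point-disk property in place of $1$-LCC
points. The result proved there \cite[Theorem 8.6, Corollary 8.7]{HR}
assumes $1$-LCC points, as do its authors' later statements of it
\cite[Theorem 5.14]{Survey}, \cite[Theorem 3.25]{Piecewise}, and that is
the result we prove. We do not prove the variant with the point-disk
property alone. The Epilogue shows that it would settle a case of the
generalized Moore problem which, to our knowledge, is open.

\section{Manifold Factors and General Position}

Spaces are metric, with metric $\rho$, and $D=I=[0,1]$. A \emph{graph} is
a finite connected $1$-complex. A \emph{generalized $n$-manifold} is a
Euclidean neighborhood retract with the local integral homology of
$\R^n$. It is \emph{resolvable} if it is the image of an $n$-manifold
under a proper cell-like map.

Suppose that any maps of a $j$-cell and a $k$-cell into $X$ can be made
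disjoint by arbitrarily small changes. For $(j,k)=(2,2)$, $(1,1)$ and
$(0,2)$ this is called, respectively, the \emph{disjoint disks property}
(DDP), the \emph{disjoint arcs property} (DAP) and the \emph{disjoint
point-disk property} (DPDP). A point $p$ is \emph{$1$-LCC embedded} if
each neighborhood $U$ of $p$ contains a neighborhood $V$ of $p$ such that
loops in $V-\{p\}$ contract in $U-\{p\}$.

We rely on two classical results, as does \cite{HR}.

\begin{thm}[Edwards \cite{E}; see \cite{Book,DH5}]\label{edwards}
A resolvable generalized manifold of dimension at least $5$ with the DDP
is a manifold.
\end{thm}

\begin{prop}[{see \cite[Section 26]{Book}}]\label{classical}
Let $X$ be a generalized $n$-manifold, $n\geq3$. Then $X$ has the DAP.
Moreover, a closed set $A\subset X$ with $\dim A\leq n-2$ is nowhere
dense and separates no connected open subset of $X$.
\end{prop}

\noindent In particular, a map of a graph can be pushed off such a set
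$A$ by an arbitrarily small move: subdivide finely, move the vertices off
$A$, and rejoin them by small paths in $X-A$.

Only the DDP assertion of Theorem \ref{main} needs proof. For $n\geq4$
the last assertion then follows from Theorem \ref{edwards}, applied to
$X\times\R$. For $n=3$ it is vacuous, because no generalized $4$-manifold
has the DDP \cite[after Corollary 3.5]{DH}.

Our argument borrows the following ideas from earlier work.
\begin{itemize}
\item Daverman \cite{D} showed that $X\times\R$ has the DDP when arcs can
be separated from disks in $X$. This is the prototype of Theorem
\ref{stack}. Pushing into a skeleton is a standard device for products;
compare the multiplication theorem for $Z_n$-sets in \cite{BCK}.
\item Letting two objects take turns, one moving while the other stands
still, is due to Halverson \cite{H} and is also used in \cite{HR}.
\item Lemma \ref{level} isolates the argument of \cite[Theorem 9.4]{HR}.
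Making height a function of position in $X$, as in Lemma \ref{thin},
comes from \cite[Theorem 8.3]{HR}.
\item Lemma \ref{arcs} passes from arcs to graphs in the manner of
\cite[Theorem 7.1]{HR} and \cite[Section 4.1]{Piecewise}.
\end{itemize}

\section{Tools for Separating Ribbons from Disks}

A \emph{ribbon} over a finite $1$-complex $K$ is a map
$(f,\sigma):K\times I\to X\times I$ with $\sigma(x,e)=e$ for $e=0,1$. We
call $f$ \emph{$\varepsilon$-close} to $\alpha:K\to X$ if
$\rho(f(x,s),\alpha(x))<\varepsilon$ for all $(x,s)$.

\begin{defn}\label{drdp}
A space $X$ has the \emph{disjoint ribbon-disk property} (DRDP) if, for
every graph $K$, all maps $\alpha:K\to X$ and $g:D^2\to X$, and every
$\varepsilon>0$, there are a ribbon $(f,\sigma)$ over $K$ and a map
$(g',h):D^2\to X\times I$ with disjoint images, such that $f$ is
$\varepsilon$-close to $\alpha$ and $g'$ is $\varepsilon$-close to $g$.
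\end{defn}

\noindent This is a pared-down form of the
$\mathcal K_c\times\mathcal K$ DTP* of \cite{HR}. The heights $\sigma$
and $h$ need not approximate anything.

The first of our three tools is the usual extension property of ANRs.

\begin{lem}[Extension Lemma]\label{ext}
Let $X$ be an ANR, let $\varphi:Y\to X$ have compact image, and let
$\eta>0$. There is $\delta\in(0,\eta)$ such that any map $\psi:Z\to X$
on a closed set $Z\subset Y$ which is $\delta$-close to $\varphi|_Z$ has
an extension over $Y$ which is $\eta$-close to $\varphi$.
\end{lem}

\begin{proof}
Embed $X$ isometrically as a closed subset of a normed space, and let $r$
retract a neighborhood onto $X$. By Dugundji's theorem,
$\psi-\varphi|_Z$ extends to a map $v$ of $Y$ into the open $\delta$-ball
about $0$. As $\varphi(Y)$ is compact, $r\circ(\varphi+v)$ is defined and
$\eta$-close to $\varphi$ when $\delta$ is small.
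\end{proof}

\noindent Thus a small adjustment on part of a compact domain extends to
the whole domain. Since disjointness of compact images survives small
changes, finitely many such adjustments can be made in succession.

\begin{lem}[Level Lemma]\label{level}
Let $(f,\sigma)$ be a ribbon and $g:D^2\to X$ a map. Suppose that
$g^{-1}(\im f)$ is covered by pairwise disjoint compact sets
$C_1,\dots,C_k\subset D^2$ with $\sigma(f^{-1}(g(C_j)))\neq I$ for each
$j$. Then $(g,h)$ misses the ribbon for some $h:D^2\to I$.
\end{lem}

\begin{proof}
On $C_j$ let $h$ be a constant in $I-\sigma(f^{-1}(g(C_j)))$, and extend
by Tietze's theorem. If $f(z)=g(y)$, then $y$ lies in some $C_j$, and so
$\sigma(z)\neq h(y)$.
\end{proof}

The last tool is needed only for twisted ribbons.

\begin{lem}\label{arcs}
If an ANR $X$ has the DPDP and satisfies Definition \ref{drdp} for $K=D$,
then $X$ has the DRDP.
\end{lem}

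\begin{proof}
Let $\alpha:K\to X$, $g$ and $\varepsilon$ be given. By the DPDP we may
assume that $\alpha$ sends no vertex into $g(D^2)$. Choose a closed arc
in the interior of each edge, so long that the union $L$ of these arcs
satisfies $\rho(\alpha(K-L),g(D^2))>2\eta$ for some
$\eta\in(0,\varepsilon)$. Take $\delta$ from the Extension Lemma for
$\eta$ and the map $(x,s)\mapsto\alpha(x)$ on $K\times I$.

Some path $w:D\to K$ carries a union of disjoint subintervals
homeomorphically onto $L$. Apply the hypothesis to $\alpha w$, $g$ and
$\delta$, and restrict to those subintervals. This gives a ribbon
$(f,\sigma)$ over $L$ that misses a disk $(g',h)$. Extend $f$ over
$K\times I$ so that it is $\eta$-close to $\alpha$, and extend $\sigma$
by Tietze's theorem with $\sigma(x,e)=e$. No intersection is created,
since $f(x,s)\notin g'(D^2)$ for $x\notin L$.
\end{proof}

\section{Stacking Theorem}

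\begin{thm}[Stacking Theorem]\label{stack}
If an ANR $X$ has the DAP and the DRDP, then $X\times\R$ has the DDP.
\end{thm}

\begin{proof}
Let $(g_i,\tau_i):D^2\to X\times\R$, $i=1,2$, and $\varepsilon>0$ be
given. We separate these maps while moving $X$-coordinates less than
$3\varepsilon$ and heights at most $5$. This is enough, since the
$\R$ factor can be stretched beforehand and shrunk back afterwards. Below,
$m$ is an integer and congruences are modulo $2$.

\medskip\noindent{\bf Walls and floors.}
Triangulate $D^2$ so that $\diam g_i(\Delta)<\varepsilon$ for both $i$
and every triangle $\Delta$, and let $K$ be the $1$-skeleton. Apply the
DAP to each pair of edges. After a change in the $g_i$ that is smaller
than $\varepsilon$ and preserves the diameter bounds, we have
$\rho(g_1(K),g_2(K))>2\eta$ for some $\eta\in(0,\varepsilon)$. Put
$$S_i=(K\times\R)\ \cup\ \bigcup_{m\equiv i}D^2\times\{2m+\tfrac12\}.$$
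We call the horizontal disks the \emph{floors} of $S_i$, and the sets
$K\times[2m,2m+1]$ with $m\not\equiv i$ its \emph{bands}. So each floor
of one complex is level with the middle of a band of the other.

The complex $S_i$ is the union of the boundaries of triangular prisms of
height $4$ that tile $D^2\times\R$. The set
$\{(x,\tau_i(x)):x\in D^2\}$ omits an interior point of each prism.
Radial projection from these points gives a map $r_i:D^2\to S_i$ such
that $r_i(x)$ and $(x,\tau_i(x))$ always lie in a common prism. Hence it
suffices to find maps $\Phi_i=(\varphi_i,\lambda_i):S_i\to X\times\R$
with disjoint images such that
\begin{equation}\label{control}
\rho(\varphi_i(x,t),g_i(x))<\eta\quad\text{and}\quad
|\lambda_i(x,t)-t|\leq1.
\end{equation}
The required disks are then $\Phi_1r_1$ and $\Phi_2r_2$.

\medskip\noindent{\bf Stacking.}
Take $\delta$ from the Extension Lemma for $\eta$ and both maps
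$S_i\to X$, $(x,t)\mapsto g_i(x)$. For $(i,j)=(1,2)$ and $(2,1)$, apply
the DRDP to $g_i|_K$, $g_j$ and $\delta$. We get a ribbon
$(f_i,\sigma_i)$ that misses a disk $(g_j',h_j)$. On the bands and floors
of $S_i$ set
\begin{align*}
\Phi_i(x,2m+s)&=(f_i(x,s),\,2m+\sigma_i(x,s))
 &&(x\in K,\ s\in I,\ m\not\equiv i),\\
\Phi_i(x,2m+\tfrac12)&=(g_i'(x),\,2m+h_i(x))
 &&(x\in D^2,\ m\equiv i).
\end{align*}
The rest of $S_i$ consists of vertical segments, each joining a band to a
floor. Extend $\lambda_i$ affinely along these segments, and extend
$\varphi_i$ by the Extension Lemma. Then \eqref{control} holds.

Let $m\not\equiv i$. The function $\lambda_i$ sends the band
$K\times[2m,2m+1]$ into $[2m,2m+1]$, preserving the heights of its two
ends, and it sends the next floor up into $[2m+2,2m+3]$. So it sends
everything strictly between this band and the next into $(2m+1,2m+4)$.
Therefore
\begin{equation}\label{band}
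\lambda_i^{-1}([2m,2m+1])=K\times[2m,2m+1]\qquad(m\not\equiv i).
\end{equation}

\medskip\noindent{\bf Disjointness.}
Suppose that $\Phi_1(z_1)=\Phi_2(z_2)$. By \eqref{control} and the choice
of $\eta$, the points $z_1,z_2$ do not both lie in $K\times\R$. Thus one
of them, $z_j$, lies on a floor $D^2\times\{2m+\frac12\}$ with
$m\equiv j$, and the common image has height in $[2m,2m+1]$. By
\eqref{band}, the other point $z_i$ lies in the band $K\times[2m,2m+1]$.
Subtracting $2m$ from the height, we find that $(f_i,\sigma_i)$ meets
$(g_j',h_j)$, a contradiction.
\end{proof}

\begin{remark}
The $\mathcal K_c\times\mathcal K$ DTP* of \cite{HR} implies the DRDP by
definition, and the $\mathcal D_c\times\mathcal D$ DTP* implies its case
$K=D$. So Theorem \ref{stack} and Lemma \ref{arcs} also reprove the two
implications of the Equivalence Theorem that are applied in \cite{HR}.
\end{remark}

\section{Crinkled Ribbons Properties}

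Throughout this section $X$ is a generalized $n$-manifold, $n\geq3$. For
a map $f:K\times I\to X$ write
$P(f)=f(K\times\{0\})\cap f(K\times\{1\})$.

\begin{defn}[\cite{HR}]
The space $X$ has the \emph{crinkled ribbons property} (CRP) if,
arbitrarily close to any map $\alpha:K\to X$ of a finite $1$-complex,
there is $f:K\times I\to X$ with $\dim(\im f)\leq n-2$ and
$P(f)=\emptyset$. The \emph{twisted crinkled ribbons property} (CRP-T)
asks this only for $K=D$, and allows $P(f)$ to be finite.
\end{defn}

One lemma serves for both properties.

\begin{lem}\label{thin}
Let $K$ be a graph, let $f:K\times I\to X$ satisfy $\dim(\im f)\leq n-2$,
and let $g:D^2\to X$ miss $P(f)$. Then some ribbon $(f,\sigma)$ misses
some disk $(g',h)$, with $g'$ as close to $g$ as we wish.
\end{lem}

\begin{proof}
Let $N$ be a closed neighborhood of $g(D^2)$ that misses $P(f)$.
Urysohn's lemma gives $u:N\to I$ with $u=e$ on $N\cap f(K\times\{e\})$
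for $e=0,1$. Tietze's theorem then gives $\sigma:K\times I\to I$ with
$\sigma=uf$ on $f^{-1}(N)$ and $\sigma=e$ on $K\times\{e\}$.

Triangulate $D^2$ so that $\diam ug(\Delta)<1$ for each triangle
$\Delta$. By Proposition \ref{classical}, approximate $g$ by a map $g'$
that sends the $1$-skeleton off $\im f$, so closely that
$g'(D^2)\subset N$ and still $\diam ug'(\Delta)<1$. The compact sets
$\Delta\cap(g')^{-1}(\im f)$ are pairwise disjoint, and
$$\sigma(f^{-1}(g'(\Delta)))\subset ug'(\Delta)\neq I.$$
The Level Lemma provides $h$.
\end{proof}

\begin{thm}\label{crp}
If $X$ has the CRP, then $X\times\R$ has the DDP.
\end{thm}

\begin{proof}
Lemma \ref{thin} with $P(f)=\emptyset$ gives the DRDP. Since $X$ has the
DAP, the Stacking Theorem applies.
\end{proof}

\begin{thm}\label{crpt}
If $X$ has the CRP-T and its points are $1$-LCC embedded, then
$X\times\R$ has the DDP.
\end{thm}

\begin{proof}
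We recall why a singular disk can be pushed off a $1$-LCC point $p$. Take
small open neighborhoods $V\subset U$ as in the definition, and
triangulate $D^2$ so that each triangle maps into $V$ or into $X-\{p\}$.
Preserving this, push the $1$-skeleton off $p$. Then refill, within
$U-\{p\}$, each triangle whose image contains $p$.

It follows that $X$ has the DPDP and that disks can be pushed off finite
sets. Given $\alpha:D\to X$ and $g:D^2\to X$, choose $f$ close to
$\alpha$ by the CRP-T, push $g$ off $P(f)$, and apply Lemma \ref{thin}.
This verifies Definition \ref{drdp} for $K=D$. Now apply Lemma \ref{arcs}
and the Stacking Theorem.
\end{proof}

\section{Fuzzy Ribbons Property}

In our terminology the definition reads as follows. The original also
carries a level map on $K'\times I$, which plays no part in the
condition.

\begin{defn}[\cite{HR}]
A space $X$ has the \emph{fuzzy ribbons property} (FRP) if the following
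holds for all finite $1$-complexes $K,K'$ and all maps $\alpha:K\to X$
and $g:K'\times I\to X$. There are a ribbon $(f,\sigma)$ over $K$ and a
map $g'$, with $f$ and $g'$ arbitrarily close to $\alpha$ and $g$, such
that $(g')^{-1}(\im f)$ is covered by the interiors of finitely many
disjoint closed balls $B_j\subset K'\times I$ with
$\sigma(f^{-1}(g'(B_j)))\neq I$.
\end{defn}

\begin{thm}\label{frp}
If an ANR $X$ has the DAP and the FRP, then $X\times\R$ has the DDP.
\end{thm}

\begin{proof}
Take $K'=D$, so that $K'\times I$ is a disk. The Level Lemma with
$C_j=B_j$ gives the DRDP, and the Stacking Theorem applies.
\end{proof}

Theorems \ref{crp}, \ref{crpt} and \ref{frp} complete the proof of
Theorem \ref{main}.

\section{Epilogue}

Nothing above depends on this section, which concerns the variant of
condition (2) mentioned in the Introduction. The DPDP separates a disk
from a point only if the point may also move, whereas in Theorem
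\ref{crpt} the points of $P(f)$ must stay where they are. The next
proposition indicates how much is at stake in this difference.

\begin{prop}\label{variant}
Let $n\geq4$. Suppose that all resolvable generalized $n$-manifolds with
the CRP-T and the DPDP are codimension one manifold factors. Then so is
every compact resolvable generalized $n$-manifold $X$ whose set $O$ of
manifold points is dense.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$ and a sequence of paths $\gamma_j:D\to X$ every tail
of which is dense in the space of paths. We build disjoint necklaces
$\Gamma_j$ inductively. Divide $D$ into consecutive intervals $D_l$ such
that $\gamma_j(D_l)$ lies in a connected open set $U_l$ of diameter less
than $\varepsilon/(2j)$. Choose disjoint flat $2$-cells
$E_l\subset U_l\cap O$ off the earlier necklaces. Then join, for each $l$
in turn, $\partial E_l$ to $\partial E_{l+1}$ by an arc in
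$U_l\cup U_{l+1}$ that meets the cells only in its endpoints and misses
all earlier arcs and necklaces. Proposition \ref{classical} permits these
choices, since the set to be avoided is always closed and at most
$2$-dimensional. Let $\Gamma_j$ be the union of these cells and arcs.

The connecting arcs of all the necklaces form a null sequence. Let
$q:X\to X'$ collapse each of them to a point. Off a countable set, $X'$
is homeomorphic to a subset of $X$, so $X'$ is finite-dimensional. By the
standard theory of cell-like maps \cite{Book}, $X'$ is a resolvable
generalized $n$-manifold, and maps of compact polyhedra into $X'$ lift
approximately through $q$.

The set $q(\Gamma_j)$ is a string of $2$-cells in which neighbors share
one boundary point. Map $D_l\times I$ onto $q(E_l)$ by pinching its two
vertical sides to points, matching up at the shared points. This defines
$f:D\times I\to X'$ with $2$-dimensional image and $P(f)$ finite, and $f$
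is close to $q\gamma_j$ for large $j$. Thus $X'$ has the CRP-T. The
points $p\in O$ lying on no connecting arc are dense in $X$, by Baire's
theorem. A disk in $X'$ can be lifted approximately, pushed off such a
$p$, and projected; it then misses $q(p)$. Thus $X'$ has the DPDP.

By hypothesis $X'\times\R$ is a manifold, so it has the DDP. Given two
disks in $X\times\R$, project them, separate them, and lift them
approximately. The fibers of $q$ have diameter less than $\varepsilon$.
So if these approximations are close enough, the lifts are disjoint and
$2\varepsilon$-close to the given disks. Hence $X\times\R$ has the DDP,
and Theorem \ref{edwards} applies.
\end{proof}

The criteria in terms of the nonmanifold set that are listed in \cite{DH}
require much more than nowhere density: the set must have dimension at
most $n-2$, or lie in an embedded $(n-1)$-complex or generalized
$(n-1)$-manifold. We therefore leave the variant as a question.

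\begin{que}
Does Theorem \ref{crpt} remain true, for resolvable $X$, when the $1$-LCC
hypothesis is weakened to the DPDP?
\end{que}

\end{document}
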